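\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks[2]
\title[Small-data blow-up for a quadratic Schr\"odinger equation]{Small-data and generic blow-up for the Hamiltonian quadratic Schr\"odinger equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B44}
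\keywords{Quadratic Schr\"odinger equation, small-data blow-up, stable blow-up, normal form}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $(i\partial_t+\Delta)u=\mu\overline u^{\,2}$ on $\R^2$ has solutions that blow up in finite time from data which are arbitrarily small in the scale-invariant norm $L^1$, together with any number of derivatives. The data are sums of a fixed number of translates of one bump of size $\varepsilon$, and their lifespan is $\exp((C+o(1))/\varepsilon)$ with an explicit $C$. We deduce that blow-up occurs for an open dense set of data in $W^{k,1}(\R^2)$ for every $k\ge1$. The proof combines a logarithmic instability at zero frequency, a superposition principle for many unstable bumps, and a blow-up regime that is stable in a Sobolev space of negative order.
\end{abstract}

\section{Introduction and main results}

This paper concerns the quadratic nonlinear Schr\"odinger equation
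\begin{equation}\label{eq:pde}
\begin{cases}
(i\partial_t+\Delta)u=\mu\,\overline u^{\,2},&(t,x)\in[0,\infty)\times\R^2,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $\mu\in\mathbb C\setminus\{0\}$. The equation is Hamiltonian, with energy $\int|\nabla u|^2+\frac23\Rea(\overline\mu u^3)$, but it does not conserve the $L^2$ norm. It is locally well posed in $L^2$ \cite{Tsutsumi,Cazenave}, and we write $T(u_0)$ for the forward lifespan. The solution \emph{blows up} if $T(u_0)<\infty$. In that case $\|u(t)\|_2\to\infty$ as $t\uparrow T(u_0)$.

Two features put \eqref{eq:pde} on the border of the small-data theory.
\begin{itemize}
\item \emph{Decay.} Free waves decay like $t^{-1}$, which just fails to be integrable. The classical theory for small data in $W^{k,1}\cap H^k$ \cite{KP} therefore does not apply.
\item \emph{Scaling.} The scaling of the equation preserves the $L^1$ norm. The same is true of the critical Fujita equation $u_t=\Delta u+u^2$ on $\R^2$, whose positive solutions all blow up \cite{Hayakawa}.
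\end{itemize}

For the nonlinearity $|u|^2$, positivity can be used as in the heat equation, and Ikeda--Wakasugi \cite{IW} obtained small-data blow-up by test functions. For $u^2$, the flow is holomorphic and is connected with the heat equation through complex time; see \cite{Jaquette} and its references. The nonlinearity $\overline u^{\,2}$ has neither property, and the virial identity gives no concavity in two dimensions. It is also the least resonant of the three, since its phase
\[
\Phi(\xi_1,\xi_2)=|\xi_1|^2+|\xi_2|^2+|\xi_1+\xi_2|^2
\]
vanishes only at the origin.

The known long-time results for $\overline u^{\,2}$ are existence results. Germain--Masmoudi--Shatah proved small-data global existence in three dimensions \cite{GMS3}, and in two dimensions when the nonlinearity carries a derivative at low frequencies \cite{GMS2}. Global solutions with prescribed final states were constructed in \cite{MTT,HNST}. The work closest to ours is that of Liu \cite{Liu}, who treats $\lambda_1u^2+\lambda_2\overline u^{\,2}$ with data of size $\varepsilon$ in
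\[
\Sigma^2=\{g\in H^2(\R^2):|x|^2g\in L^2\}.
\]
Liu shows that the solution exists and satisfies $t\|u(t)\|_\infty\lesssim\varepsilon$ up to time $\exp(c/\varepsilon)$. See also \cite{Bae}, and \cite{MP} for the cubic equation on the line. These results leave open whether a small solution can become singular at a later time.

We show that it can, for every translation-invariant notion of smallness that admits localized data of nonzero mean. To our knowledge, this is the first small-data blow-up result for \eqref{eq:pde} in a scale-critical norm.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\psi\in\Sigma^2$ with $\int\psi\ne0$. There exist an integer $N$, points $x_1,\dots,x_N\in\R^2$ and unimodular constants $\omega_1,\dots,\omega_N$ with the following property. For every sufficiently small $\varepsilon>0$ there is $R_\varepsilon>0$ such that the solution of \eqref{eq:pde} with data
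\begin{equation}\label{eq:data}
u_0^\varepsilon(x)=\varepsilon\sum_{j=1}^N\omega_j\,\psi(x-R_\varepsilon x_j)
\end{equation}
blows up in finite time, and
\[
\lim_{\varepsilon\to0}\varepsilon\log T(u_0^\varepsilon)=\frac{8\pi}{|\mu\int\psi|}.
\]
All data in an $L^2$ neighborhood of $u_0^\varepsilon$ blow up as well.
\end{theorem}

Since $N$ does not depend on $\varepsilon$, the data \eqref{eq:data} have size $O(\varepsilon)$ in every translation-invariant norm that is finite on $\psi$. In such spaces blow-up is the typical behavior.

\begin{theorem}\label{thm:generic}
Let $X$ be a complex Banach space, continuously embedded in $L^2(\R^2)$, on which translations act isometrically. Suppose that $X$ contains some $\psi\in\Sigma^2$ with $\int\psi\neq0$. Then $\{u_0\in X:T(u_0)<\infty\}$ contains an open dense subset of $X$. This applies in particular to $W^{k,1}$ with $k\ge1$, and to $L^1\cap H^s$ with $s\ge0$.
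\end{theorem}

\begin{remark}
Take $\psi\in C_c^\infty$ and rescale \eqref{eq:data}. This gives blow-up from $C_c^\infty$ data that are arbitrarily small in $W^{k,1}\cap H^k$ and in $L^2(\jb{x}^{2\gamma}dx)$ at once, for any given $k$ and $\gamma<1$. The data are \emph{not} small in $\Sigma^2$, because $R_\varepsilon$ is exponentially large. We do not decide whether data that are small in $\Sigma^2$ can blow up, and we do not treat an additional term $\lambda_1u^2$.
\end{remark}

\begin{remark}
For data that are small in $\Sigma^2$, Proposition~\ref{prop:bump} below shows that $t\|u(t)\|_\infty$ can reach a size independent of $\varepsilon$ at a time $\exp(O(1/\varepsilon))$. Thus the time range of the decay estimate in \cite{Liu} is optimal, up to the value of $c$.
\end{remark}

\subsection{Outline of the proof and key estimates}

We normalize the equation to $u_t=i\Delta u+\overline u^{\,2}$. The proof has three parts.

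\emph{One bump.} A small localized solution is close to $b(\log t)\,t^{-1}e^{i|x|^2/4t}$, where
\[
b'=-\tfrac12\overline b^{\,2}+\text{higher-order terms}.
\]
Along the negative real axis, $|b|$ grows from $\varepsilon$ to a fixed small $\delta$ in logarithmic time about $2/\varepsilon$. Beyond that size the dynamics of one bump is no longer perturbative, and we do not follow it. Reduced equations of this kind appear in \cite{BKL} for heat equations and in \cite{HN} for cubic Schr\"odinger equations. The logarithmic divergence behind it is also responsible for the ill-posedness in \cite{IO}.

\emph{Many bumps.} The main new idea is to use each bump as an amplifier. We place about $1/\delta$ bumps so far apart that they begin to interact only when each has reached size $\delta$. After rescaling, they act like a Riemann sum for a prescribed function $\phi$, which may be large. The solution then follows the solution with data $\phi$, although its own data have $L^1$ norm $O(\varepsilon/\delta)$. The bumps also emit radiation which is bounded but very large in $L^2$. We carry it along as a background and estimate the remainder in $H^{-1/4}$, using a normal form \cite{Shatah} with compactly supported kernel.

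\emph{Stable blow-up.} We choose $\phi$ so that its solution blows up in a way that survives such a background. The profile is $(1+|\zeta|^2)^{-1}$, as for the ordinary differential equation. The dispersion becomes $i\tr(A\nabla_\zeta^2)$ for a small positive matrix $A$, and we find that, to leading order,
\begin{equation}\label{eq:law-intro}
A_\tau=-16(\tr A)A^2-32A^3 .
\end{equation}
The favorable sign keeps the dispersion perturbative. The matrix modulation and the singular weight used here are adapted from the work of Chen--Hou--Nguyen--Wang \cite{CHNW} on the Ginzburg--Landau equation. A cubic law also occurs in the critical case of that equation \cite{NZ}, and \cite{CMZ} constructs ODE-type blow-up for a nonconservative Schr\"odinger equation. Because $A$ decays slowly, rough perturbations can be absorbed by a frequency splitting in the spirit of \cite{Bourgain,CR}.

\subsection{Organization of the paper}

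Section~\ref{sec:tools} fixes notation and proves a stability lemma, and Section~\ref{sec:normal} introduces the normal form. In Section~\ref{sec:reduction} we state three propositions and derive both theorems from them. The propositions are proved in Sections~\ref{sec:bump}, \ref{sec:many} and~\ref{sec:blowup}.

\section{Notation and useful lemmas}\label{sec:tools}

\subsection{Notation and scaling}

Writing $u=cw$ with $c=-i\mu\overline c^{\,2}$ and $|c|=|\mu|^{-1}$, and renaming $w$, we reduce \eqref{eq:pde} to
\begin{equation}\label{eq:nls}
Lu=\overline u^{\,2},\qquad L=\partial_t-i\Delta .
\end{equation}
Solutions are taken in $C_tL^2_x\cap L^4_{t,x}$ on compact time intervals. They are unique, they depend continuously on the data and on forcing terms in $L^1_tL^2_x$, and they preserve $H^k$ and $\Sigma^2$ regularity; see \cite{Cazenave}.

Equation \eqref{eq:nls} is invariant under translations, under $u\mapsto\omega u$ with $\omega^3=1$, and under $u\mapsto\lambda u(\lambda t,\sqrt\lambda\,x)$. To work \emph{at scale $\lambda$} means to apply the last transformation. Error terms in the equation are then multiplied by $\lambda^2$. The $H^{-1/4}$ norm at scale $\lambda$ is
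\[
\N_\lambda(w)=\|\lambda w(\sqrt\lambda\,\cdot)\|_{H^{-1/4}}=\lambda^{1/2}\|(1-\lambda\Delta)^{-1/8}w\|_2 .
\]
It satisfies
\begin{equation}\label{eq:rescale}
\N_{\theta\lambda}\le\theta^{1/2}\N_\lambda\quad(\theta\ge1),\qquad
\N_{\theta\lambda}\le\theta^{3/8}\N_\lambda\quad(\theta\le1).
\end{equation}

We write $\Pi_\Lambda$ for the Fourier multiplier $\chi(D/\Lambda)$, where $0\le\chi\le1$ is smooth, radial, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. We also set $\jb{x}=(1+|x|^2)^{1/2}$ and
\[
\|a\|_{s,x}=\|a\|_{H^s(B(x,1))},\qquad \|a\|_\ul=\sup_x\|a\|_{2,x}.
\]

\subsection{Stability around a bounded approximate solution}

The constants in the next lemma do not depend on the $L^2$ norm of the approximate solution. The first trilinear bound in its proof is a simple case of the estimates in \cite{CDKS}.

\begin{lemma}\label{lem:stab}
For each $M\ge1$ there are $\eta,C_1>0$ with the following property. Let $I=[0,\ell]$ with $\ell\le1$. Let $V\in C(I;L^2)$ satisfy
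\[
\|V\|_{L^\infty(I\times\R^2)}+\|LV\|_{L^\infty(I\times\R^2)}\le M,\qquad E:=LV-\overline V^{\,2}\in L^\infty(I;L^2).
\]
Let $w_0\in L^2$, put $n=\|w_0\|_{H^{-1/4}}$ and $e=\|E\|_{L^\infty H^{-1/4}}$, and assume $n+e\le\eta$. Then the solution $u$ with data $V(0)+w_0$ exists on $I$, and for every $\Lambda\ge1$,
\begin{equation}\label{eq:stab}
\|u-V\|_{L^\infty H^{-1/4}}\le n+C_1\Big(e+n^2+\Lambda^{-1/3}n+\Lambda\|\Pi_\Lambda V\|_{L^\infty}\|\Pi_\Lambda w_0\|_{H^{-1/4}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|w\|_{X^{s,b}}=\|\jb\xi^s\jb{\tau+|\xi|^2}^b\widetilde w\|_{L^2_{\tau,\xi}}$, where $\widetilde w$ is the space--time Fourier transform. We use two standard facts \cite{GTV}. First, $X^{0,5/8}\subset C_tL^2_x\cap L^4_{t,x}$. Second, on an interval $J$ with $|J|\le1$, the Duhamel integral maps $X^{s,-1/3}$ into $X^{s,5/8}(J)$ with norm $O(|J|^{1/24})$.

Let $w_j$ have spatial frequencies $\jb\xi\approx K_j$, and let $K$ be the largest $K_j$ that occurs in the integral under consideration. We claim that
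\begin{align}
\Big|\iint w_1w_2w_3\Big|&\lesssim K^{-2/3}\|w_1\|_{X^{0,5/8}}\|w_2\|_{X^{0,5/8}}\|w_3\|_{X^{0,1/3}},\label{eq:tri1}\\
\Big|\iint_{I\times\R^2}Vw_2w_3\Big|&\lesssim MK^{-2/3}\|w_2\|_{X^{0,5/8}}\|w_3\|_{X^{0,1/3}}.\label{eq:tri2}
\end{align}
For bounded $K$ this is H\"older's inequality. For large $K$, split $w_j=w_j^{\rm lo}+w_j^{\rm hi}$ according to whether $|\tau+|\xi|^2|\le cK^2$ or not, with $c$ small. Then
\[
\|w_j^{\rm hi}\|_{L^2_{t,x}}\lesssim K^{-2b}\|w_j\|_{X^{0,b}}\quad(b\ge0),\qquad
\|w_3^{\rm lo}\|_{X^{0,5/8}}\lesssim K^{7/12}\|w_3\|_{X^{0,1/3}} .
\]
In a term containing a high factor, put that factor in $L^2_{t,x}$, choosing $w_3^{\rm hi}$ if it is present. Put the other two factors in $L^4\times L^4$ for \eqref{eq:tri1}, and in $L^\infty\times L^2$ for \eqref{eq:tri2}. The gain is $K^{-2/3}$ or $K^{-5/4+7/12}=K^{-2/3}$.

In \eqref{eq:tri1} the term with three low factors vanishes, because $\sum_j(\tau_j+|\xi_j|^2)=\sum_j|\xi_j|^2\gtrsim K^2$ when $\sum_j\tau_j=0$. In \eqref{eq:tri2}, the product $G=w_2^{\rm lo}w_3^{\rm lo}$ has spectrum in $\{|\xi|\lesssim K,\ -\tau\approx K^2\}$. There the transpose $L^t=-\partial_t-i\Delta$ has symbol $i(|\xi|^2-\tau)$, of size $K^2$. Hence $G=L^tG'$, where $G'$ is the convolution of $G$ with a kernel of $L^1_{t,x}$ norm $O(K^{-2})$. Integration by parts on $I$ gives
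\[
\Big|\iint_{I\times\R^2}VG\Big|\lesssim M\|G'\|_{L^\infty_tL^1_x}\lesssim MK^{-2+7/12}\|w_2\|_{X^{0,5/8}}\|w_3\|_{X^{0,1/3}}.
\]
This proves the claim.

Write $\mathcal X=X^{-1/4,5/8}$ and $\mathcal Y=X^{0,-1/3}$. Duality and dyadic summation yield
\begin{equation}\label{eq:bil}
\|\overline w_1\overline w_2\|_{\mathcal Y}\lesssim\|w_1\|_{\mathcal X}\|w_2\|_{\mathcal X},\qquad
\|\mathbf 1_I\overline V\overline w\|_{\mathcal Y}\lesssim M\|w\|_{\mathcal X}.
\end{equation}
In the second sum, the terms with $K\gtrsim\Lambda$ contribute $O(M\Lambda^{-1/3})\|w\|_{\mathcal X}$. When $w_2$ and $w_3$ both have frequencies at most $\Lambda/2$, we may replace $V$ by $\Pi_\Lambda V$ and $w_2$ by $\Pi_\Lambda w_2$. For $w_\ell=e^{it\Delta}w_0$ we therefore get
\[
\|\mathbf 1_I\overline V\overline w_\ell\|_{\mathcal Y}\lesssim M\Lambda^{-1/3}n+\Lambda\|\Pi_\Lambda V\|_{L^\infty}\|\Pi_\Lambda w_0\|_{H^{-1/4}} .
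\]

Now seek $u=V+w_\ell+z$, so that
\[
Lz=2\overline V\overline z+(\overline w_\ell+\overline z)^2+2\overline V\overline w_\ell-E,\qquad z(0)=0.
\]
By \eqref{eq:bil}, this equation is solved by contraction in $\mathcal X$ on $O_M(1)$ consecutive subintervals when $\eta$ is small, and
\[
\|z\|_{L^\infty H^{-1/4}}\lesssim_M e+n^2+\|\mathbf 1_I\overline V\overline w_\ell\|_{\mathcal Y}.
\]
This gives \eqref{eq:stab}. The right-hand side of the equation lies in $\mathcal Y$, so $z\in X^{0,5/8}(I)$ and $u$ is the $L^2$ solution.
\end{proof}

\section{A local normal form}\label{sec:normal}

\subsection{The normal-form identity}

To a kernel $\mathcal K$ on $\R^4$ we associate a bilinear operator and its symbol,
\[
(f_1,f_2)\mapsto\int\mathcal K(y_1,y_2)f_1(x-y_1)f_2(x-y_2)\,dy,\qquad
m(\Xi)=\int\mathcal K(y)e^{-iy\cdot\Xi}\,dy,
\]
where $\Xi=(\xi_1,\xi_2)$. In suitable linear coordinates, $\Phi(D)$ is $-\Delta_{\R^4}$. Let $\mathcal K$ be the fundamental solution of $i\Phi(D)$ that is homogeneous of degree $-2$, multiplied by a smooth cutoff. We take the cutoff radial in those coordinates, equal to $1$ near $0$, and supported in $|y_1|,|y_2|\le1$. The symbol $m$ is then a smooth function of $\Phi$, and $|m|\lesssim\jb\Xi^{-2}$.

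Both $1-i\Phi m$ and $m+\frac12\Xi\cdot\nabla m$ have kernels in $C_c^\infty$. Indeed, the kernel of the second is $-\mathcal K-\frac12y\cdot\nabla\mathcal K$, which vanishes near $0$. Set
\[
\widetilde m=1-i\Phi m-m-\tfrac12\Xi\cdot\nabla m .
\]
Let $\B_t$ and $Q_t$ be the operators with symbols $t\,m(\sqrt t\,\Xi)$ and $\widetilde m(\sqrt t\,\Xi)$. They are symmetric, and at scale $t$ they become $\B=\B_1$ and $Q=Q_1$. Since $(i\Phi+\partial_t)[t\,m(\sqrt t\,\Xi)]=1-\widetilde m(\sqrt t\,\Xi)$, we have
\begin{equation}\label{eq:NF}
L\B_t(\overline u_1,\overline u_2)=\overline u_1\overline u_2-Q_t(\overline u_1,\overline u_2)+\B_t(\overline{Lu_1},\overline u_2)+\B_t(\overline u_1,\overline{Lu_2}).
\end{equation}

\subsection{Action on quadratic phases}

Put $\varphi_p(x)=|x-p|^2/4$ and $\varphi=\varphi_0$.

\begin{lemma}\label{lem:chirp}
For $j=1,2$, let $f_j=e^{in_j\varphi_{p_j}}a_j$ with $n_j\in\{\pm1,\pm2\}$. Fix $x\in\R^2$ and put
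\[
r_j=\jb{x-p_j},\qquad r_+=\max(r_1,r_2),\qquad r_-=\min(r_1,r_2),\qquad
\mathfrak a=\prod_{j}\|a_j\|_{H^2(B(x,3))}.
\]
Then, for $0\le s\le2$,
\begin{align}
\|e^{-i(n_1\varphi_{p_1}+n_2\varphi_{p_2})}\B(f_1,f_2)\|_{s,x}&\lesssim r_+^{s-2}r_-^{-s}\,\mathfrak a,\label{eq:chirpB}\\
|\B(f_1,f_2)(x)|&\lesssim r_1^{-1}r_2^{-1}\mathfrak a,\label{eq:chirpinf}\\
\|Q(f_1,f_2)\|_{C^2(B(x,1))}&\lesssim r_1^{-2}r_2^{-2}\mathfrak a.\label{eq:chirpQ}
\end{align}
Moreover, for $n\in\{\pm1,\pm2\}$ and any $p$,
\begin{equation}\label{eq:chirpneg}
\|e^{in\varphi_p}a\|_{H^{-1/4}}^2\lesssim\int\jb{x-p}^{-1/2}\|a\|_{1/4,x}^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By the support of the kernels we may cut off $f_j$ to $B(x,3)$. It then has the form $e^{ik_j\cdot x'}c_j(x')$, where $k_j=n_j(x-p_j)/2$ and $\|c_j\|_{H^2}\lesssim\|a_j\|_{H^2(B(x,3))}$. Note that $\jb{k_j}\approx r_j$. On $(c_1,c_2)$ the operator $\B$ acts with the symbol $m(k_1+\xi_1,k_2+\xi_2)$. By Cauchy--Schwarz, its norm from $H^2\times H^2$ to $H^s$ is at most
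\[
C\sup_\xi\Big\|\frac{\jb\xi^s\,m(k_1+\xi_1,k_2+\xi_2)}{\jb{\xi_1}^2\jb{\xi_2}^2}\Big\|_{L^2(\xi_1+\xi_2=\xi)} .
\]
The shifted symbol is $O(\jb{k_j+\xi_j}^{-2})$ for each $j$. For $s=0$, we use $\jb{k_j+\xi_j}\jb{\xi_j}\gtrsim r_j$ with $r_j=r_+$, and obtain $r_+^{-2}$. For $s=2$, we use $\jb\xi^2\lesssim\jb{\xi_1}^2+\jb{\xi_2}^2$ and $\|\jb{k_j+\cdot}^{-2}\jb{\cdot}^{-2}\|_2\lesssim r_j^{-2}$, and obtain $r_-^{-2}$. Interpolation gives \eqref{eq:chirpB}, and the inequality $\|c\|_\infty^2\lesssim\|c\|_2\|c\|_{H^2}$ gives \eqref{eq:chirpinf}.

For $s\ge0$ we have $\|e^{ik\cdot x}c\|_{H^{-s}}\lesssim\jb k^{-s}\|c\|_{H^s}$. With $s=2$ this gives \eqref{eq:chirpQ}, since $Q$ has a smooth kernel. With $s=1/4$ and a partition of unity at unit scale it gives \eqref{eq:chirpneg}.
\end{proof}

\begin{lemma}\label{lem:constant}
One has $\int Q(e^{-i\varphi},e^{-i\varphi})\,dx=-2\pi i$.
\end{lemma}

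\begin{proof}
We have $\int e^{-i\varphi}e^{-ix\cdot\xi}dx=-4\pi i\,e^{i|\xi|^2}$ and $\Phi(\xi,-\xi)=2|\xi|^2$. Regard $m$ and $\widetilde m$ as functions of $\Phi$. The integral equals
\[
-4\int\widetilde m\,e^{2i|\xi|^2}d\xi=-2\pi\int_0^\infty\widetilde m\,e^{i\Phi}d\Phi
=-2\pi\Big[(-i-\Phi m)e^{i\Phi}\Big]_0^\infty=-2\pi i,
\]
because $\Phi m\to-i$ as $\Phi\to\infty$.
\end{proof}

\section{The main propositions and proof of the theorems}\label{sec:reduction}

\subsection{The three propositions}

From now on $\psi\in\Sigma^2$ is normalized by $\int\psi=-4\pi i$, and constants may depend on $\psi$. The first proposition describes the growth of one bump.

\begin{proposition}\label{prop:bump}
There are $\delta_0,C>0$ such that the following holds for each $0<\delta\le\delta_0$ and all $\varepsilon>0$ that are sufficiently small in terms of $\delta$. There is $R=R(\varepsilon,\delta)$, with $\varepsilon\log R^2\to2$ as $\varepsilon\to0$, such that the solution of \eqref{eq:nls} with data $\varepsilon\psi$ exists on $[0,2R^2]$. Writing it as
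\begin{equation}\label{eq:amplitude}
u(t,x)=t^{-1}e^{i|x|^2/4t}a(\tau,y),\qquad \tau=\log t,\quad y=x/\sqrt t,
\end{equation}
we have
\begin{align}
\|a(\tau)\|_\ul&\le C\delta,&&1\le t\le2R^2,\label{eq:bump1}\\
|a(\tau,y)+\delta|&\le C\delta^2\big(\jb y^{1/2}+|\tau-\log R^2|\big),&&R\le t\le2R^2.\label{eq:bump2}
\end{align}
\end{proposition}

Let $\mathcal H_M(I)$ be the set of \emph{backgrounds} $H\in C(I;L^2)$ such that
\[
\sup_{t\in I}\big(\|H\|_\infty+\|LH\|_\infty+\|LH-\overline H^{\,2}\|_2\big)\le M .
\]
We write $u_\phi$ for the solution with data $\phi$.

\begin{proposition}\label{prop:many}
Let $\phi\in C_c^\infty$ with $T(\phi)=1$. There is $M\ge1$ such that, for every $T\in(\frac12,1)$, one can find $\delta$, points $x_1,\dots,x_N$ and cube roots of unity $\omega_j$ with the following property. For all small $\varepsilon$, and with $R=R(\varepsilon,\delta)$, the solution $u$ with data
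\begin{equation}\label{eq:data-rescaled}
\varepsilon R^2\sum_{j=1}^N\omega_j\psi\big(R(x-x_j)\big)
\end{equation}
exists on $[0,T]$, and there is $H\in\mathcal H_M([\frac12,2])$ such that
\begin{equation}\label{eq:close}
\|u(T)-u_\phi(T)-H(T)\|_{H^{-1/4}}\le M .
\end{equation}
\end{proposition}

The point is that $M$ is independent of $T$, while $u_\phi(T)$ becomes singular as $T\to1$.

We say that a solution $u$ with finite lifespan blows up \emph{robustly} if, for every $K>0$, there is a time $t_0$ in its interval of existence such that all data within $L^2$ distance $K$ of $u(t_0)$ have finite lifespan.

\begin{proposition}\label{prop:blowup}
There is $\phi\in C_c^\infty$ with $T(\phi)=1$ and the following property. For every $M\ge1$ there is $T\in(\frac12,1)$ such that any solution $u$ on $[0,T]$ which satisfies \eqref{eq:close} for some $H\in\mathcal H_M([\frac12,2])$ blows up robustly, at a time in $(T,2]$.
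\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\phi$ from Proposition~\ref{prop:blowup} and $M$ from Proposition~\ref{prop:many}. Then take $T$ from Proposition~\ref{prop:blowup}, and finally $\delta,x_j,\omega_j$ from Proposition~\ref{prop:many}. For all small $\varepsilon$, the solution with data \eqref{eq:data-rescaled} blows up robustly at a time in $[\frac12,2]$.

Undoing the scaling, the solution with data \eqref{eq:data} and $R_\varepsilon=R(\varepsilon,\delta)$ blows up robustly at a time in $[R_\varepsilon^2/2,2R_\varepsilon^2]$. Hence $\varepsilon\log T(u_0^\varepsilon)\to2$. Robustness with $K=1$ and continuous dependence up to time $t_0$ give the $L^2$ neighborhood.

For general $\mu$ and $\psi$, our normalizations multiply all $\omega_j$ by one unimodular constant and replace $\varepsilon$ by $\varepsilon|\mu\int\psi|/(4\pi)$. This gives the stated limit. \qed

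\subsection{Proof of Theorem~\ref{thm:generic}}

It suffices to find, in each nonempty open set $\mathcal U\subset X$, an interior point of the set of blow-up data. If all data in $\mathcal U$ blow up, there is nothing to prove. Otherwise, let $u_0\in\mathcal U$ have a global solution $u$.

Since $\|u_0^\varepsilon\|_X\le N\varepsilon\|\psi\|_X$, we can fix $\varepsilon$ so that $u_0+u_0^\varepsilon(\cdot-y)\in\mathcal U$ for all $y\in\R^2$. Let $w$ be the solution with data $u_0^\varepsilon$, and put $w_y=w(\cdot,\cdot-y)$. We have just seen that $w$ blows up robustly. Let $t_0$ correspond to
\[
K=1+\sup_{0\le t\le T(u_0^\varepsilon)}\|u(t)\|_2 .
\]
On $[0,t_0]$ the sum $u+w_y$ solves \eqref{eq:nls} up to the error $2\overline u\,\overline w_y$. Both factors lie in $L^4_{t,x}$, so this error tends to $0$ in $L^2_{t,x}$ as $|y|\to\infty$. The $L^2$ stability estimate is uniform in $y$, since it involves only the $L^4_{t,x}$ norm of $u+w_y$. Thus, for large $|y|$, all data in an $L^2$ neighborhood of $u_0+u_0^\varepsilon(\cdot-y)$ have solutions that lie within distance $K$ of $w_y(t_0)$ at time $t_0$. These solutions blow up. As $X$ embeds continuously in $L^2$, the proof is complete. \qed

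\section{The growth of a single bump}\label{sec:bump}

In this section we prove Proposition~\ref{prop:bump}.

\subsection{The amplitude equation}

Let $v=u-\B_t(\overline u,\overline u)$ for $t\ge1$. By \eqref{eq:NF},
\[
Lv=Q_t(\overline u,\overline u)-2\B_t(\overline u,u^2).
\]
Let $a$ and $c$ be the amplitudes of $u$ and $v$ in the sense of \eqref{eq:amplitude}. They are continuous in $\tau$ with values in $H^2$, because $u$ and $v$ are continuous in $\Sigma^2$. With $U=e^{i\varphi}a$, we have $a=c+e^{-i\varphi}\B(\overline U,\overline U)$ and
\[
c_\tau=i\Delta c-\tfrac12y\cdot\nabla c+f,\qquad
f=e^{-i\varphi}\big[Q(\overline U,\overline U)-2\B(\overline U,U^2)\big].
\]
Multiplication by $e^{in\varphi}$ costs a factor $O(\jb y^2)$ in the norm $\|\cdot\|_{2,y}$. Lemma~\ref{lem:chirp}, with $p_1=p_2=0$, therefore gives
\begin{equation}\label{eq:fbounds}
\|a-c\|_\ul\lesssim\|a\|_\ul^2,\qquad
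\|e^{-i\varphi}Q(\overline U,\overline U)\|_{2,y}\lesssim\frac{\|a\|_\ul^2}{\jb y^2},\qquad
\|e^{-i\varphi}\B(\overline U,U^2)\|_{2,y}\lesssim\frac{\|a\|_\ul^3}{\jb y^2}.
\end{equation}
In the last bound the phases $-\varphi$ and $2\varphi$ add up to $\varphi$, so no factor $\jb y^2$ is lost.

The linear part of the equation for $c$ generates the semigroup
\[
S(\tau)g(y)=\big(e^{i(1-e^{-\tau})\Delta}g\big)(e^{-\tau/2}y).
\]
Put $\mathfrak m(g)=(e^{i\Delta}g)(0)$, which equals $(4\pi i)^{-1}\int e^{i\varphi}g$ for integrable $g$. We have
\begin{gather*}
\|S(\tau)g\|_\infty\lesssim\|g\|_{H^2},\qquad \|\nabla^2S(\tau)g\|_2=e^{-\tau/2}\|\nabla^2g\|_2,\\
|S(\tau)g(y)-\mathfrak m(g)|\lesssim\int\big|e^{ie^{-\tau/2}y\cdot\xi+ie^{-\tau}|\xi|^2}-1\big|\,|\widehat g|\,d\xi
\lesssim e^{-\tau/4}\jb y^{1/2}\int|\xi|^{1/2}|\widehat g|\,d\xi .
\end{gather*}
Consequently,
\begin{equation}\label{eq:S}
\|S(\tau)g\|_\ul\lesssim\|g\|_{H^2},\qquad
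\|S(\tau)g-\mathfrak m(g)\|_{2,y}\lesssim e^{-\tau/4}\jb y^{1/2}\|g\|_{H^2}.
\end{equation}

Define
\[
b(\tau)=\mathfrak m(c(0))+\int_0^\tau\mathfrak m(f(\sigma))\,d\sigma,\qquad
Y(\tau)=\sup_{0\le\sigma\le\tau}\big(\|a(\sigma)\|_\ul+|b(\sigma)|\big).
\]
The local theory gives $v(1)=\varepsilon e^{i\Delta}\psi+O(\varepsilon^2)$ in $\Sigma^2$. Hence $\|c(0)\|_{H^2}\lesssim\varepsilon$ and $b(0)=-\varepsilon+O(\varepsilon^2)$.

As long as $Y$ is small, the solution continues, since $\|u(t)\|_\infty\lesssim Y/t$ controls the growth of its $L^2$ norm. In this range \eqref{eq:fbounds} gives $\|f\|_{H^2}\lesssim Y^2$. Duhamel's formula and \eqref{eq:S} then give
\begin{equation}\label{eq:Y}
Y(\tau)\lesssim\varepsilon+\int_0^\tau\|f\|_{H^2}\,d\sigma,\qquad
\|a-b\|_{2,y}\lesssim\jb y^{1/2}\big(\varepsilon e^{-\tau/4}+Y^2\big).
\end{equation}
Write $a=b+(a-b)$ in the quadratic part of $f$. Using \eqref{eq:chirpQ} and $\jb y^{-3/2}\in L^2$, we find
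\begin{equation}\label{eq:fmain}
\big\|f-\overline b^{\,2}e^{-i\varphi}Q(e^{-i\varphi},e^{-i\varphi})\big\|_{H^2}\lesssim Y\big(\varepsilon e^{-\tau/4}+Y^2\big).
\end{equation}
Applying $\mathfrak m$ and Lemma~\ref{lem:constant}, we arrive at
\begin{equation}\label{eq:bODE}
b'=-\tfrac12\overline b^{\,2}+O\big(Y(\varepsilon e^{-\tau/4}+Y^2)\big).
\end{equation}

\subsection{The bootstrap}

Let $\tau_0=4\log(1/\varepsilon)$. On $[0,\tau_0]$, the first bound in \eqref{eq:Y} and $\|f\|_{H^2}\lesssim Y^2$ give
\[
Y\lesssim\varepsilon,\qquad b=-\varepsilon+O\big(\varepsilon^2\log(1/\varepsilon)\big).
\]
Write $-b=p+iq$ with $p,q$ real. Let $C_2$ be large, and let $\delta_0$ be small in terms of $C_2$. Consider the maximal interval starting at $\tau_0$ on which
\[
Y\le C_2p,\qquad |q|\le p/2,\qquad \varepsilon/2\le p\le2\delta_0 .
\]
There $\varepsilon e^{-\tau/4}\le4p^2$, so \eqref{eq:bODE} reads
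\[
p'=\tfrac12(p^2-q^2)+O(C_2^3p^3),\qquad q'=-pq+O(C_2^3p^3).
\]
In particular $p^2/3\le p'\le p^2$.

By \eqref{eq:fmain}, $\|f\|_{H^2}\lesssim p^2\lesssim p'$, with constants independent of $C_2$. So \eqref{eq:Y} gives $Y\le Cp$ with $C$ independent of $C_2$, and we fix $C_2\ge2C$. Next, $|q|'\lesssim p^3\lesssim pp'$, whence
\[
|q|\lesssim\varepsilon^2\log(1/\varepsilon)+p^2\lesssim p^{3/2}.
\]
Thus the interval ends only when $p=2\delta_0$.

Define $R$ by $p(\log R^2)=\delta$. We have $(1/p)'=-\frac12+O(p)$ and $\int p\,d\tau\lesssim\int p'/p\,d\tau\lesssim\log(1/\varepsilon)$. Hence
\[
\log R^2=2/\varepsilon+O_\delta(\log(1/\varepsilon)).
\]
Since $p'\le p^2$, we have $p\le2\delta$ up to $\tau=\log(2R^2)$. This proves \eqref{eq:bump1}. For small $\varepsilon$ we also have $\log R\ge\tau_0$, $b(\log R^2)=-\delta+O(\delta^2)$ and $|b'|\lesssim\delta^2$. With the second bound in \eqref{eq:Y}, this proves \eqref{eq:bump2}. \qed

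\section{Superposition of many bumps}\label{sec:many}

In this section we prove Proposition~\ref{prop:many}. All limits are taken as $\delta\to0$, uniformly over $\varepsilon$ below a threshold depending on $\delta$. Implicit constants depend on $\phi$ and $\psi$, but not on $\delta$ or $\varepsilon$. They depend on $T$ only in Subsection~\ref{subsec:iteration}.

\subsection{The configuration}

The cube roots of unity span $\mathbb C$ with nonnegative coefficients. So we can write
\[
\phi=-4\pi i\sum_{\omega^3=1}\omega\rho_\omega
\]
with bounded, compactly supported $\rho_\omega\ge0$. Tile the plane by squares of side $\delta^{1/4}$. In each square $S$, and for each $\omega$, place $\lfloor\delta^{-1}\int_S\rho_\omega\rfloor$ points with label $\omega$. Each square receives $O(\delta^{-1/2})$ points, so we can choose all points distinct and on one grid of mesh $c\sqrt\delta$.

Call the points $x_1,\dots,x_N$ and their labels $\omega_j$. They lie in a fixed ball, and $\delta N\lesssim1$. The total mass lost in rounding is $O(\delta^{1/2})$. Hence, weakly as measures,
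\begin{equation}\label{eq:weak}
\delta\sum_j\omega_j\boldsymbol\delta_{x_j}\rightharpoonup\frac{\phi}{-4\pi i}\,dx .
\end{equation}

Let $u_j$ be the solution whose data are the $j$th term of \eqref{eq:data-rescaled}. It is obtained from the solution in Proposition~\ref{prop:bump} by the symmetries of the equation. For $R^{-2}\le t\le2$ define
\[
h=\sum_ju_j,\qquad g=\sum_{j\ne k}\B_t(\overline u_j,\overline u_k),\qquad H=h+g .
\]
By \eqref{eq:NF},
\begin{equation}\label{eq:E}
E:=LH-\overline H^{\,2}=-\sum_{j\ne k}Q_t(\overline u_j,\overline u_k)+2\sum_{j\ne k}\B_t(\overline u_j,u_k^2)-2\overline h\overline g-\overline g^{\,2}.
\end{equation}

\subsection{Uniform bounds}

In this subsection we fix $t\in[R^{-2},2]$ and work at scale $t$, with spatial variable $y$. Put
\[
y_j=x_j/\sqrt t,\qquad r_j=\jb{y-y_j},\qquad D_{jk}=\jb{y_j-y_k}.
\]
By \eqref{eq:bump1}, $u_j=e^{i\varphi_{y_j}}a_j$ with $\|a_j\|_\ul\lesssim\delta$. The points $x_j$ are $c\sqrt\delta$-separated, so comparison with integrals gives
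\begin{equation}\label{eq:sums}
\Theta:=\delta\sum_jr_j^{-1}\lesssim\delta+\sqrt t,\qquad
\delta^2\sum_{j\ne k}D_{jk}^{-s}\lesssim t^{s/2}\quad(0\le s\le\tfrac54).
\end{equation}

\begin{lemma}\label{lem:H}
At scale $t$ we have
\begin{gather}
|h|\lesssim1,\qquad |g|+|E|\lesssim\Theta^2,\qquad |\Pi_\Lambda H|\lesssim_\Lambda\delta+\sqrt t,\label{eq:Hpoint}\\
\|g\|_{H^{-1/4}}+\|E\|_{H^{-1/4}}\lesssim t^{5/8}.\label{eq:Hneg}
\end{gather}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{eq:Hpoint} follow from $\delta N\lesssim1$, \eqref{eq:chirpinf} and \eqref{eq:chirpQ}. The kernel of $\Pi_\Lambda$ is Schwartz, so the argument for \eqref{eq:chirpQ} gives $|\Pi_\Lambda u_j|\lesssim_\Lambda\delta r_j^{-2}$. This yields the third bound.

For \eqref{eq:Hneg}, fix $j\ne k$. Let $r_+$ and $r_-$ be the larger and the smaller of $r_j,r_k$. Then $r_+\gtrsim D_{jk}+|y-y_j|$. Consider the three functions
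\[
\B(\overline u_j,\overline u_k),\qquad \delta^{-1}\B(\overline u_j,u_k^2),\qquad \delta^{-1}\overline u_l\,\overline{\B(\overline u_j,\overline u_k)},
\]
where $l$ is arbitrary. Their phases are $-\varphi_{y_j}-\varphi_{y_k}$, $2\varphi_{y_k}-\varphi_{y_j}$ and $\varphi_{y_j}+\varphi_{y_k}-\varphi_{y_l}$. Up to a constant, each phase equals $n\varphi_p$ for some point $p$, with $n=-2$ or $n=1$. By \eqref{eq:chirpB}, each amplitude has norm $O(\delta^2r_+^{-7/4}r_-^{-1/4})$ in $\|\cdot\|_{1/4,y}$. By \eqref{eq:chirpneg}, the squared $H^{-1/4}$ norm of each function is at most
\[
C\delta^4\int\big(\jb{y-p}^{-1}+r_j^{-1}+r_k^{-1}\big)\big(D_{jk}+|y-y_j|\big)^{-7/2}dy\lesssim\delta^4D_{jk}^{-5/2}.
\]
Also $\|Q(\overline u_j,\overline u_k)\|_2\lesssim\delta^2D_{jk}^{-2}$. Summing with \eqref{eq:sums} and $\delta N\lesssim1$, we bound $g$ and the first three terms of \eqref{eq:E} by $Ct^{5/8}$.

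Finally, \eqref{eq:chirpB} with $s=0$ and \eqref{eq:chirpinf} give
\[
\|g\|_2+\|g\|_\infty\lesssim\delta^2\sum_{j\ne k}D_{jk}^{-1}\lesssim t^{1/2}.
\]
Hence $\|g^2\|_2\lesssim t$.
\end{proof}

\subsection{The limit of the background}

We return to the variable $x$. For $t$ in a compact subset of $(0,2]$, \eqref{eq:Hpoint} gives
\begin{equation}\label{eq:tails}
|H|\lesssim1,\qquad |E|\lesssim\jb x^{-2}.
\end{equation}
In particular $H\in\mathcal H_{M_0}([\frac12,2])$, with $M_0$ depending only on $\phi$ and $\psi$.

By \eqref{eq:bump2}, $u_j=-\delta\omega_jt^{-1}e^{i|x-x_j|^2/4t}+O(\delta^2)$ on compact subsets of $(0,2]\times\R^2$. Together with \eqref{eq:weak}, this shows that $h\to h_\infty:=e^{it\Delta}\phi$ locally uniformly.

The kernels of $\B_t$ and $Q_t$ are integrable and compactly supported. Adding the diagonal terms to $g$, or to the first sum in \eqref{eq:E}, therefore changes it by $O(N\delta^2)=O(\delta)$. The second sum in \eqref{eq:E} is $O(N^2\delta^3)=O(\delta)$. So, locally uniformly,
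\[
H\to H_\infty:=h_\infty+g_\infty,\qquad
E\to E_\infty:=-Q_t(\overline h_\infty,\overline h_\infty)-2\overline h_\infty\overline g_\infty-\overline g_\infty^{\,2},
\]
where $g_\infty=\B_t(\overline h_\infty,\overline h_\infty)$. By \eqref{eq:NF}, $E_\infty=LH_\infty-\overline H_\infty^{\,2}$. The functions $H_\infty$ and $E_\infty$ are bounded in $L^2\cap L^\infty$ for $0<t\le2$.

\subsection{Iteration over dyadic times}\label{subsec:iteration}

Fix $T\in(\frac12,1)$. On $(0,T]$ put
\[
w_\infty=u_\phi-H_\infty,\qquad V=H+w_\infty .
\]
Then $w_\infty$ and $Lw_\infty$ are bounded, $\|w_\infty(t)\|_2\lesssim t$, and
\[
\widetilde E:=LV-\overline V^{\,2}=E-E_\infty-2(\overline H-\overline H_\infty)\overline w_\infty .
\]
Let $e(t)=\sup s\N_s(\widetilde E(s))$, the supremum being over $t\le s\le\min(2t,T)$. Lemma~\ref{lem:H} gives $e(t)\lesssim t^{5/8}$. By \eqref{eq:tails} and the local convergence, $e(t)\to0$ for each fixed $t>0$. Set
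\[
n(t)=\N_t\big(u(t)-V(t)\big).
\]

We first estimate $n(R^{-2})$. At scale $R^{-2}$ and on the unit time interval, the $u_j$ are bounded in $\Sigma^2$ about centers that are at least $cR\sqrt\delta$ apart. Thus $\|u_ju_k\|_2\lesssim_\delta R^{-2}$ for $j\ne k$. The $L^2$ theory shows that $u$ exists on this interval, with $\|u-h\|_2\lesssim_\delta R^{-2}$. Using \eqref{eq:Hneg} for $g$, and taking $\varepsilon$ small in terms of $\delta$, we get
\begin{equation}\label{eq:start}
n(t)\lesssim t^{5/8}\qquad\text{at }t=R^{-2}.
\end{equation}

Now let $R^{-2}\le t\le t'\le\min(2t,T)$. We apply Lemma~\ref{lem:stab} on $[t,t']$ at scale $t$. By \eqref{eq:Hpoint}, $V$ and $LV$ are uniformly bounded at this scale, and $|\Pi_\Lambda V|\lesssim_\Lambda\delta+\sqrt t$. Taking $\Lambda=1$, we obtain
\begin{equation}\label{eq:crude}
n(t')\le C\big(n(t)+e(t)\big),
\end{equation}
provided $n(t)+e(t)$ is small. Taking instead $\Lambda$ large, and then $t$, $\delta$ and $n(t)$ small, we obtain from \eqref{eq:stab} and \eqref{eq:rescale}
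\begin{equation}\label{eq:fine}
n(t')\le(t'/t)^{1/2}\big(2^{1/16}n(t)+Ce(t)\big).
\end{equation}

Let $t_k=2^{-k}T$ and $n_k=t_k^{-5/8}n(t_k)$. By \eqref{eq:start} and \eqref{eq:crude}, $n_k\lesssim1$ at the smallest $t_k\ge R^{-2}$. Since $\frac12+\frac1{16}-\frac58=-\frac1{16}$, inequality \eqref{eq:fine} reads
\begin{equation}\label{eq:rec}
n_{k-1}\le2^{-1/16}n_k+Ct_k^{-5/8}e(t_k).
\end{equation}
The last term is bounded. By induction, $u$ exists up to time $t_{k_0}$ and $n_k\le C'$ for $k\ge k_0$. Here $k_0$ is independent of $\delta$ and $\varepsilon$, and is chosen so large that $t_{k_0}$ and $C't_{k_0}^{5/8}$ meet the smallness requirements of \eqref{eq:fine}.

Taking upper limits in \eqref{eq:rec} gives $\limsup n_{k-1}\le2^{-1/16}\limsup n_k$ for all $k>k_0$. These upper limits are bounded by $C'$, so they all vanish. After $k_0$ further applications of \eqref{eq:crude}, we see that $u$ exists on $[0,T]$ for small $\delta$, and that $n(T)\to0$. Finally,
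\[
u(T)-u_\phi(T)-H(T)=\big(u(T)-V(T)\big)-H_\infty(T).
\]
So the proposition holds with $M=M_0+1+\sup_{1/2\le t\le1}\|H_\infty(t)\|_2$. \qed

\section{A blow-up regime that is stable under rough perturbations}\label{sec:blowup}

In this section we prove Proposition~\ref{prop:blowup}.

\subsection{The profile}

For a symmetric $2\times2$ matrix $A$, write $\Delta_A=\tr(A\nabla_\zeta^2)$. Define
\[
U_0=\frac1{1+|\zeta|^2},\qquad
U_A=-\tfrac23(\tr A)U_0+2(A\zeta\cdot\zeta)U_0^2,\qquad
\mathcal D=1+\tfrac12\zeta\cdot\nabla .
\]
We have $\mathcal DU_0=U_0^2$ and $\mathcal D\big((A\zeta\cdot\zeta)U_0^2\big)=2(A\zeta\cdot\zeta)U_0^3$. Hence
\begin{equation}\label{eq:profile}
(\mathcal D+2U_0)U_A=-2(\tr A)U_0^2+8(A\zeta\cdot\zeta)U_0^3=\Delta_AU_0 .
\end{equation}

A \emph{frame} for $v\in H^\infty$ consists of $\lambda>0$, an invertible matrix $P$ and a point $x_*$ such that
\begin{equation}\label{eq:frame}
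v(x)=\lambda^{-1}(U_0+iU_A+W)(\zeta),\qquad \zeta=P(x-x_*),\quad A=\lambda PP^{T},
\end{equation}
with $\Rea W=O(|\zeta|^3)$ as $\zeta\to0$. Equivalently, $x_*$ is a nondegenerate local maximum point of $\Rea v$, and
\[
\lambda\Rea v(x_*)=1,\qquad P^TP=-\tfrac\lambda2\nabla^2\Rea v(x_*).
\]
Put $\nu=\tr A$ and $d=\det A$, so that $d\le\nu^2$. For a small absolute constant $\nu_0$, fixed below, we call $v$ \emph{trapped} if it has a frame with
\[
\nu\le\nu_0,\qquad \|W\|_{H^8}\le\nu^{3/2}.
\]
This property is invariant under scaling. At scale $\lambda$, a trapped function is bounded by $2$, and its real part is at least $\frac12$ on a unit ball. Hence
\begin{equation}\label{eq:lower}
\lambda^{1/2}\|v\|_2\ge\N_\lambda(v)\ge c_0>0 .
\end{equation}

\subsection{The smooth dynamics}

\begin{lemma}\label{lem:step}
There is an absolute constant $\kappa\in(0,2^{-8}]$ such that the following holds whenever $\nu_0$ is sufficiently small. Let $v_0$ be trapped with parameters $\lambda,\nu,d$. Let $k\in H^\infty$ satisfy $\|\lambda k(\sqrt\lambda\,\cdot)\|_{H^8}\le d^{11/2}$. Then the solution $v$ with data $v_0+k$ exists on an interval $[0,t_1]$ with $0<t_1\le\lambda$, on which
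\[
\lambda\|v\|_\infty\lesssim1,\qquad \lambda^{1/2}\|v\|_2\lesssim d^{-1/4}.
\]
Moreover, $v(t_1)$ is trapped, with parameters $\lambda_1=\kappa\lambda$, $\nu_1\le\nu$ and $d_1\ge\frac9{10}d$.
\end{lemma}

\begin{proof}
\emph{Step 1: the initial frame.} The singular values of $\sqrt\lambda P$ lie in $[\sqrt d,1]$. So $\lambda k$, as a function of $\zeta$, has $H^8$ norm $O(d^{-4}d^{11/2})=O(\nu^3)$. By the implicit function theorem, $v_0+k$ has a frame with
\[
\lambda'=(1+O(\nu^3))\lambda,\qquad P'=(I+O(\nu^3))P,\qquad |P(x_*'-x_*)|=O(\nu^3).
\]
Thus $\nu$ and $d$ change by factors $1+O(\nu^3)$. Since $U_0+iU_A$ is a symbol of order $-2$, the new remainder satisfies $\|W\|_{H^8}\le2\nu^{3/2}$.

\emph{Step 2: the rescaled equation.} In Steps 2--4, the letters $\lambda,P,A,\nu,d$ denote the frame obtained by following the local maximum of $\Rea v(t)$. We work under the bootstrap assumptions
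\[
\nu\le2\nu_0,\qquad \|W\|_{H^8}\le\nu^{4/3},
\]
under which the solution and its frame can be continued. Define $\tau$ by $dt=\lambda\,d\tau$. The matrix $P$ is determined up to an orthogonal factor on the left, and we choose this factor so that $\Gamma=P_\tau P^{-1}$ is symmetric. Put $\alpha=-\lambda_\tau/\lambda$ and $\gamma=-P\partial_\tau x_*$. Then $U=U_0+iU_A+W$ solves
\[
U_\tau+\alpha U+(\Gamma\zeta+\gamma)\cdot\nabla U=i\Delta_AU+\overline U^{\,2}.
\]
Also
\[
A_\tau=BA+AB,\qquad B=\Gamma-\tfrac\alpha2I .
\]
Write $\alpha=1+\alpha'$, $\Gamma=\frac12I+\Gamma'$ and $\mathcal M=\alpha'+(\Gamma'\zeta+\gamma)\cdot\nabla$. By \eqref{eq:profile},
\begin{equation}\label{eq:W}
\begin{gathered}
W_\tau+\mathcal DW+\mathcal MW-i\Delta_AW-2U_0\overline W=G,\\
G=-\mathcal M(U_0+iU_A)-iU_{A_\tau}-\Delta_AU_A+(\overline W-iU_A)^2 .
\end{gathered}
\end{equation}

\emph{Step 3: the modulation equations.} Let $W=p+iq$, and recall that $p$ vanishes to third order at $0$ for all $\tau$. Take the real part of \eqref{eq:W}. It shows that the Taylor coefficients of order at most two of
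\begin{equation}\label{eq:jet}
\mathcal MU_0+\gamma\cdot\nabla p+\Delta_AU_A+U_A^2
\end{equation}
at $\zeta=0$ are $O(\nu\|W\|_{H^8}+\|W\|_{H^8}^2)=O(\nu^{7/3})$.

To compute them, put $\rho=|\zeta|^2$ and $q_A=A\zeta\cdot\zeta$. Then
\begin{gather*}
U_A=-\tfrac23\nu(1-\rho+\rho^2)+2q_A-4\rho q_A+O(|\zeta|^6),\\
\Delta_A\rho=2\nu,\qquad \Delta_A\rho^2=4\nu\rho+8q_A,\qquad \Delta_Aq_A=2\tr A^2,\\
\Delta_A(\rho q_A)=2\nu q_A+2(\tr A^2)\rho+8q_{A^2}.
\end{gather*}
Therefore, modulo $O(|\zeta|^3)$,
\begin{align*}
\Delta_AU_A&=\big(\tfrac43\nu^2+4\tr A^2\big)(1-2\rho)-\tfrac{40}3\nu q_A-32q_{A^2},\\
U_A^2&=\tfrac49\nu^2(1-2\rho)-\tfrac83\nu q_A,\\
\mathcal MU_0&=\alpha'(1-\rho)-2\gamma\cdot\zeta-2q_{\Gamma'} .
\end{align*}
We compare the terms of order one, zero and two in \eqref{eq:jet}, in that order. Up to errors $O(\nu^{7/3})$, this gives
\[
\gamma=0,\qquad \alpha'=-\tfrac{16}9\nu^2-4\tr A^2,\qquad B=\Gamma'-\tfrac{\alpha'}2I=-8\nu A-16A^2 .
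\]
This is the law \eqref{eq:law-intro}. Since $\tr A^2\ge\nu^2/2$, we conclude that
\begin{equation}\label{eq:mod}
\begin{gathered}
|\alpha'|+|\Gamma'|+|\gamma|\lesssim\nu^2,\qquad |A_\tau|\lesssim\nu^3,\\
\nu_\tau=2\tr(BA)\le-7\nu^3,\qquad (\log d)_\tau=2\tr B=O(\nu^2).
\end{gathered}
\end{equation}
In particular $\|G\|_{H^8}\lesssim\nu^2$.

\emph{Step 4: the energy estimate.} Move $\gamma\cdot\nabla W$ and $i\Delta_AW$ to the right-hand side of \eqref{eq:W}. We obtain
\[
p_\tau+\alpha p+\Gamma\zeta\cdot\nabla p-2U_0p=G_1,\qquad
q_\tau+\alpha q+\Gamma\zeta\cdot\nabla q+2U_0q=G_2,
\]
with $\|G_j\|_{H^6}\lesssim\nu^2$. The function $G_1$ vanishes to third order at $0$, because the left-hand side does.

Let $\Omega=(1+|\zeta|^{-2})^{7/2}$. For functions $F$ vanishing to third order at $0$, we have $\int\Omega F^2\lesssim\|F\|_{H^6}^2$. Also $\zeta\cdot\nabla\log\Omega=-7U_0$. Integration by parts gives
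\begin{align*}
\frac12\frac d{d\tau}\int\Omega p^2&=\int\Big(-1+\frac12-\frac74U_0+2U_0+O(\nu^2)\Big)\Omega p^2+\int\Omega pG_1,\\
\frac12\frac d{d\tau}\int q^2&=\int\Big(-1+\frac12-2U_0+O(\nu^2)\Big)q^2+\int qG_2 .
\end{align*}
Both brackets are at most $-1/5$.

At order eight we use \eqref{eq:W} itself, in which $i\Delta_A$ and $\gamma\cdot\nabla$ are skew-symmetric. This gives
\begin{align*}
\frac12\frac d{d\tau}\|\nabla^8W\|_2^2
&\le\Big(-1-4+\frac12+2+O(\nu^2)\Big)\|\nabla^8W\|_2^2+C\big(\|W\|_{H^7}+\nu^2\big)\|\nabla^8W\|_2\\
&\le-2\|\nabla^8W\|_2^2+C\|W\|_2^2+C\nu^4 .
\end{align*}
For a small absolute constant $c_1$, the energy
\[
\mathcal E=\int\Omega p^2+\int q^2+c_1\|\nabla^8W\|_2^2\approx\|W\|_{H^8}^2
\]
therefore satisfies $\mathcal E_\tau\le-2c\mathcal E+C\nu^4$. Hence, with absolute constants,
\begin{equation}\label{eq:Wdecay}
\|W(\tau)\|_{H^8}\le C_*\big(e^{-c\tau}\nu(0)^{3/2}+\nu(0)^2\big).
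\end{equation}

\emph{Step 5: conclusion.} We return to the notation of the statement. Choose $\kappa\le2^{-8}$ with $C_*\kappa^{c/2}\le1/4$, and then take $\nu_0$ small. For $\tau\le2\log(1/\kappa)$, \eqref{eq:mod} shows that $\nu(\tau)$ and $d(\tau)$ differ from $\nu$ and $d$ by factors $1+O(\nu^2)$. So \eqref{eq:Wdecay} closes the bootstrap on this interval.

Since $\alpha=1+O(\nu^2)$, the scale reaches $\kappa\lambda$ at a time $\tau_1\in[\frac12\log(1/\kappa),2\log(1/\kappa)]$. The corresponding time $t_1$ is at most $(1-\kappa+O(\nu^2))\lambda\le\lambda$. At $\tau_1$ we have $\|W\|_{H^8}\le\nu(\tau_1)^{3/2}$ and $d_1\ge\frac9{10}d$. By \eqref{eq:mod}, the trace has decreased by at least $\nu^3$, which exceeds its possible increase $O(\nu^4)$ in Step~1. The bounds on $v$ follow from \eqref{eq:frame}, since $(\det P)^2=d(\tau)/\lambda(\tau)^2$.
\end{proof}

\subsection{Rough perturbations}

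Let $M\ge1$. We call a solution $u$ \emph{admissible at time $t_0$} if
\[
u(t_0)=v_0+H(t_0)+w_0,
\]
where $v_0$ is trapped with parameters $\lambda,\nu,d$, where $H\in\mathcal H_M([t_0,t_0+2\lambda])$, and where
\begin{equation}\label{eq:adm}
\N_\lambda(w_0)\le d^6,\qquad M\lambda\le d^7 .
\end{equation}

\begin{lemma}\label{lem:rough}
If $\nu_0$ is a sufficiently small absolute constant, then every solution that is admissible at time $t_0$ blows up robustly, no later than $t_0+2\lambda$.
\end{lemma}

\begin{proof}
Work at scale $\lambda$, and let $\Lambda$ be a large absolute constant to be chosen. We transfer the low frequencies of $w_0$ to the smooth part by setting
\[
k=\Pi_{2\Lambda}w_0,\qquad w_0'=w_0-k .
\]
Then $\Pi_\Lambda w_0'=0$ and $\|w_0'\|_{H^{-1/4}}\le d^6$. Moreover $\|k\|_{H^8}\lesssim\Lambda^9d^6$, which is at most $d^{11/2}$ if $\nu_0$ is small in terms of $\Lambda$.

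Let $v$ be the solution given by Lemma~\ref{lem:step} for the data $v_0+k$ at time $t_0$. It is defined up to a time $t_1\le t_0+\lambda$. Put $V=v+H$. At the present scale, $V$ and $LV$ are bounded by an absolute constant, because $M\lambda\le1$. Also
\[
\|LV-\overline V^{\,2}\|_2\le\|LH-\overline H^{\,2}\|_2+2\|H\|_\infty\|v\|_2\lesssim M\lambda d^{-1/4}\le d^{27/4}.
\]
We apply Lemma~\ref{lem:stab}. Its constant $C_1$ is absolute here, and the last term in \eqref{eq:stab} vanishes. Choose $\Lambda$ with $C_1\Lambda^{-1/3}\le1/2$, and then $\nu_0$ small. Then $u$ exists up to time $t_1$, and $w_1=u(t_1)-v(t_1)-H(t_1)$ satisfies $\N_\lambda(w_1)\le2d^6$.

By \eqref{eq:rescale} and $\kappa\le2^{-8}$,
\[
\N_{\lambda_1}(w_1)\le2\kappa^{3/8}d^6\le\tfrac14d^6\le\tfrac12d_1^6,\qquad
M\lambda_1\le\kappa d^7\le d_1^7 .
\]
Since $t_1+2\lambda_1\le t_0+2\lambda$, the solution is admissible at time $t_1$.

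Iterating, we obtain increasing times $t_n\le t_0+2\lambda$ at which $u$ is admissible, with
\[
\lambda_n=\kappa^n\lambda,\qquad d_n\ge(\tfrac9{10})^nd,\qquad \N_{\lambda_n}(w_n)\le\tfrac12d_n^6\quad(n\ge1).
\]
The background $H$ is bounded in $L^2$, so $\N_{\lambda_n}(H(t_n))\to0$. By \eqref{eq:lower}, $\|u(t_n)\|_2\ge\frac12c_0\lambda_n^{-1/2}$ for large $n$. Thus $u$ blows up no later than $t_0+2\lambda$.

Finally, let $K>0$. For large $n$ we have $K\lambda_n^{1/2}\le\frac12d_n^6$. A perturbation of $u(t_n)$ of $L^2$ norm at most $K$ can then be added to $w_n$ without violating \eqref{eq:adm}. The perturbed solution is admissible and so blows up. This proves robustness.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:blowup}}

Fix $\nu_0$ as in Lemma~\ref{lem:rough}. Take $\lambda=1$, $x_*=0$ and $P=(\nu_0/2)^{1/2}I$. Multiply $U_0+iU_A$ by a smooth cutoff equal to $1$ on a large ball. Since $U_0+iU_A\in H^8$, this defines a trapped function $\phi\in C_c^\infty$.

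Apply Lemma~\ref{lem:step} repeatedly with $k=0$. We obtain a bounded increasing sequence of times $t_n$ at which $u_\phi$ is trapped, with $\lambda_n=\kappa^n\lambda_0$ and $d_n\ge(\frac9{10})^nd_0$. By \eqref{eq:lower}, $T(\phi)=\lim t_n$. After rescaling $\phi$, we may assume that $T(\phi)=1$.

Let $M\ge1$. Since $\kappa^{3/8}\le\frac18<(\frac9{10})^7$, we can choose $n$ so large that
\[
t_n>\tfrac12,\qquad \lambda_n\le\tfrac12,\qquad M\lambda_n^{3/8}\le d_n^7 .
\]
Set $T=t_n$. Suppose that $u$ satisfies \eqref{eq:close}, and put $w_0=u(T)-u_\phi(T)-H(T)$. By \eqref{eq:rescale}, $\N_{\lambda_n}(w_0)\le M\lambda_n^{3/8}\le d_n^6$. Also $M\lambda_n\le d_n^7$. Hence $u$ is admissible at time $T$, with $v_0=u_\phi(T)$. By Lemma~\ref{lem:rough}, it blows up robustly no later than $T+2\lambda_n\le2$. \qed

\end{document}
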